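\documentclass[a4paper,11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\hh}{\mathbb H}
\newcommand{\oo}{\mathbb O}
\newcommand{\OO}{\Omega}
\newcommand{\x}{\underline x}
\newcommand{\db}{\overline\partial}
\newcommand{\tb}{\overline\vartheta}
\newcommand{\LL}{\mathcal L}

\begin{document}

\title[A converse of the Fueter--Sce theorem]{Higher order Cauchy-Riemann
operators and a converse of the Fueter--Sce theorem over real alternative
algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a hypercomplex subspace of dimension $m+1\ge3$ of a real alternative
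*-algebra. We extend to all the operators $\db\Delta^k$ Perotti's formula, which
expresses the Cauchy-Riemann operator $\db$ of $M$ through the global slice
operator and the spherical Dirac operator. We deduce that polyharmonicity
characterizes slice-regularity. For odd $m$, on a domain that meets the real axis
or contains a whole sphere around it, a function $f$ is locally slice-regular if
and only if $f,xf,\dots,x^{m+1}f$ are polyharmonic of order $(m+1)/2$. The number
of functions and the order are optimal, and the condition on the domain cannot be
omitted. For even $m$, slice-regular functions satisfy no common differential
equation with constant coefficients. For every $m$, a bounded function on $M$ is
slice-regular off the real axis if and only if its fractional Laplacian of order
$(m-1)/2$ is monogenic there.
\end{abstract}

\maketitle

\section{Introduction}

This work concerns the passage between slice-regular functions
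\cite{GS,GP} and monogenic functions \cite{BDS}. The theorems of Fueter
\cite{Fueter}, Sce \cite{Sce} and Qian \cite{Qian} go in one direction: in $m+1$
real variables, the power $(m-1)/2$ of the Laplacian sends slice-regular functions
to monogenic ones. Our purpose is to find out to what extent this property
determines slice-regularity.

A convenient framework is that of a hypercomplex subspace $M$, of dimension $m+1$,
of a real alternative *-algebra. It was introduced by Perotti \cite{P}, and it
covers quaternions, octonions and Clifford paravectors. The main relation of that
paper \cite[Theorem 8]{P} is
\begin{equation}\label{eq:perotti}
\db f-\tb f=-\x^{-1}\Gamma f .
\end{equation}
Here $\db$ is the Cauchy-Riemann operator, $\tb$ is the global operator of slice
analysis, $\Gamma$ is the spherical Dirac operator and $\x$ is the imaginary part
of $x$. Perotti used \eqref{eq:perotti} to define locally slice-regular functions
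and to show that, for odd $m$, they satisfy
\begin{equation}\label{eq:sce}
\db\Delta^{(m-1)/2}f=0,\qquad \Delta^{(m+1)/2}f=0
\end{equation}
\cite[Theorem 27]{P}. In the non-associative case he assumed an admissibility
condition on $f$, which Binosi and Perotti removed from \eqref{eq:perotti} in
\cite[Theorem 12]{BP}.

The first aim of this paper is to show that \eqref{eq:perotti} is the case $k=0$
of an explicit formula for $\db\Delta^k$, valid for all $k$, all $m$ and all smooth
functions (Theorem \ref{thm:formula}). For odd $m$ it gives
\begin{equation}\label{eq:intro}
\db\Delta^{(m-1)/2}f-Q\tb f=-\x^{-m}\,\Gamma(\Gamma-1)\cdots(\Gamma-m+1)f ,
\end{equation}
where $Q$ is a differential operator. Both $\tb$ and the right-hand side vanish on
slice-regular functions, so \eqref{eq:intro} contains \eqref{eq:sce}.

The second aim is to turn \eqref{eq:sce} into an equivalence. Let $m$ be odd and
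let $\OO\subseteq M$ be a domain that meets the real axis or contains a whole
sphere around it. We prove (Theorem \ref{thm:converse}) that
\[
f\text{ is locally slice-regular on }\OO\iff
\Delta^{(m+1)/2}(x^jf)=0\ \text{ for }j=0,\dots,m+1 .
\]
No symmetry, no holomorphy on slices and no admissibility is assumed, and $f$ may
be a distribution. Neither the number of equations nor the power of $\Delta$ can be
lowered (Proposition \ref{pro:sharp}). One might hope for the same equivalence on
every open set. This is false: a convex domain has the property if and only if it
meets the real axis. We determine all the solutions on an arbitrary open subset of
$M\setminus\R$ (Theorem \ref{thm:structure}), but we do not give a geometric
classification of all domains on which the equivalence holds.

We then consider the parity of $m$. For odd $m$, the first equation in
\eqref{eq:sce} generates all the constant coefficient equations satisfied by
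slice-regular functions. For even $m$ there are no such equations at all
(Proposition \ref{pro:ideal}), which leads to the fractional Laplacian. With this
operator we obtain a converse for every $m\ge2$, for bounded functions on the
complement of a closed subset of the real axis (Theorem \ref{thm:bounded}).

Recent work has carried the direct theorem to larger classes of functions, see
\cite{GhSt,HSX,Ptrees}. The inverse Fueter theorem \cite{CSS} answers a different
question, namely which monogenic functions lie in the image of the Fueter--Sce map.
Slice-regularity was characterized in \cite{BDL,BP} by Dunkl operators, which
involve reflections and variable coefficients. The results closest to our converse
are those of Laville and Ramadanoff \cite{LR}. They studied the solutions of the
first equation in \eqref{eq:sce}, a class much larger than that of slice-regular
functions. They showed that it consists of the $f$ such that $f$ and $xf$ solve the
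second equation, and that $x^{-1}$ is a fundamental solution up to a constant. We
use both ideas. Alay\'on-Solarz \cite{AS} noticed that Fueter's theorem also holds
for some quaternionic functions without axial symmetry. Finally, $M\setminus\R$ is
conformal to the product of a hyperbolic plane and a sphere. Theorem
\ref{thm:formula} is thus an odd order counterpart of the factorization of
conformal powers of the Laplacian on such products, see \cite[Theorem 10.2]{Juhl}
and \cite{CM}; for spinors on Einstein manifolds see \cite{FKS}. Our proof is
algebraic and does not depend on those results.

The paper is organized as follows. Section \ref{sec:pre} fixes the notation and
collects the properties of $\Gamma$ that we need. Section \ref{sec:CR} states the
higher order formula. Section \ref{sec:poly} contains the description of the
solutions on arbitrary open sets, the converse theorem and its sharpness. Section
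\ref{sec:all} treats both parities of $m$ and ends with some examples. Theorem
\ref{thm:formula} is proved in the Appendix.

\section{Preliminaries}\label{sec:pre}

Throughout, $A$ is a finite-dimensional real alternative algebra with unity and
with an anti-involution $x\mapsto x^c$, and $M$ is a hypercomplex subspace of $A$
\cite[\S3]{P}. We use only the fact that $M$ has a basis $(v_0=1,v_1,\dots,v_m)$,
$m\ge2$, with $v_i^c=-v_i$ and $v_iv_j+v_jv_i=-2\delta_{ij}$ for $i,j\ge1$. We give
$M$ the Euclidean structure for which this basis is orthonormal. Since the
associator is alternating,
\begin{equation}\label{eq:cliff}
v_i(v_ja)+v_j(v_ia)=-2\delta_{ij}a\qquad(a\in A,\ 1\le i,j\le m).
\end{equation}
In all formulas, elements of $M$ act by left multiplication and juxtaposition means
composition of operators. By \eqref{eq:cliff}, these operators obey the rules of
the Clifford algebra $\R_{0,m}$, whether or not $A$ is associative.

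Let $S$ be the unit sphere of $\operatorname{span}(v_1,\dots,v_m)$. We write
\[
x=x_0+\x=x_0+r\omega,\qquad r=|\x|,\quad\omega\in S,\qquad h:=\frac{m-1}2 ,
\]
and we use $(x_0,r,\omega)$ as coordinates on $M\setminus\R$. The algebra $A$ is a
vector space over each field $\C_\omega=\R+\R\omega$. For $y\in M$ put
$S_y=y_0+|\underline y|S$; this sphere reduces to a point when $y$ is real. A set
is \emph{axially symmetric} if it is a union of sets $S_y$. A \emph{domain} is a
connected open set.

\subsection{Slice-regular and locally slice-regular functions}

A function $f$ on an axially symmetric open set is \emph{slice-regular} \cite{GP}
if
\[
f(\alpha+\beta\omega)=F_1(\alpha+i\beta)+\omega F_2(\alpha+i\beta),
\]
where the \emph{stem function} $F=F_1+iF_2$ has values in $A\otimes\C$, is
holomorphic and satisfies $F(\bar z)=\overline{F(z)}$. We call a function on an
open subset of $M$ \emph{locally slice-regular} if near each point it coincides
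with a slice-regular function. By \cite[Theorem 19]{P} this agrees with
\cite[Definition 13]{P}, under the admissibility assumption made there.

\subsection{The basic operators}

Let $\partial_i=\partial/\partial x_i$, $\underline\partial=\sum_{i\ge1}v_i\partial_i$
and $L_{ij}=x_i\partial_j-x_j\partial_i$. Omitting the factor $1/2$ used in
\cite{P}, we set
\begin{gather*}
\db=\partial_0+\underline\partial,\qquad\partial=\partial_0-\underline\partial,
\qquad\Delta=\partial\db=\db\partial,\\
\tb=\partial_0+\omega\partial_r,\qquad\vartheta=\partial_0-\omega\partial_r,\qquad
\Gamma=-\sum_{1\le i<j\le m}v_iv_jL_{ij},\qquad G=\Gamma-h .
\end{gather*}
Functions in the kernel of $\db$ are called \emph{monogenic}. The operator $G$
differentiates only in $\omega$, so it commutes with $x_0,r,\partial_0,\partial_r$.
It is convenient to conjugate by $r^h$:
\[
\db_*=r^h\db r^{-h},\qquad\partial_*=r^h\partial r^{-h},\qquad
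\Delta_*=r^h\Delta r^{-h}.
\]
The following facts are classical for Clifford algebras \cite{DSS}. We include the
short proof.

\begin{lemma}\label{lem:G}
On $M\setminus\R$ the following hold.
\begin{itemize}
\item[(a)] $G\omega=-\omega G$. Hence $G\tb=\vartheta G$, $G\vartheta=\tb G$, and
$G\,p(x)=p(x^c)\,G$ for every real polynomial $p$.
\item[(b)] $\db_*=\tb+r^{-1}\omega G$, \ $\partial_*=\vartheta-r^{-1}\omega G$, \
$\Delta_*=\vartheta\tb-r^{-2}G(G+1)$.
\item[(c)] Let $g\in C^\infty(S,A)$ be non-zero, with $Gg=\nu g$ and $\nu\in\R$.
Then $|\nu|-h$ is a non-negative integer. If $\nu=-h$ then $g$ is constant, and if
$\nu=h$ then $\omega g$ is constant.
\end{itemize}
\end{lemma}

\begin{proof}
From \eqref{eq:cliff} we obtain the operator identities
$\x\,\underline\partial=-r\partial_r-\Gamma$ and
$\underline\partial\,\x=-m-r\partial_r+\Gamma$. Computing
$\x\,\underline\partial\,\x$ with each of them gives $\Gamma\x+\x\Gamma=(m-1)\x$,
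which is (a). The first identity reads
$\underline\partial=\omega(\partial_r+r^{-1}\Gamma)$, which is
\eqref{eq:perotti}. It gives the first two formulas in (b), and
$\Delta_*=\partial_0^2+(\partial_r-r^{-1}G)(\partial_r+r^{-1}G)$ gives the third.

Comparing (b) with the polar form of $\Delta$, we see that the Laplace--Beltrami
operator of $S$ is $h(h-1)-G(G+1)$. In (c) we may assume $\nu\le0$, after replacing
$g$ by $\omega g$ if necessary. Then $g$ is a spherical harmonic of some degree
$\ell$, and
\[
\nu(\nu+1)=\ell(\ell+m-2)+h(h-1)=(\ell+h)(\ell+h-1).
\]
If $\ell=0$, then $g$ is constant and $\nu=-h$. If $\ell\ge1$, the root $\ell+h-1$
is positive, so $\nu=-\ell-h$.
\end{proof}

By (a), a locally slice-regular function $f=F_1+\omega F_2$ satisfies
\begin{equation}\label{eq:slice}
\tb f=0,\qquad\Gamma f=(m-1)\omega F_2,\qquad G^2f=h^2f
\qquad\text{off }\R .
\end{equation}
We shall also use the identity
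\begin{equation}\label{eq:LR}
\Delta^{k+1}(xf)=x\Delta^{k+1}f+2(k+1)\db\Delta^kf
\end{equation}
of \cite[\S3]{LR}, which follows by induction from
$\Delta(xf)=x\Delta f+2\db f$.

\section{Higher order Cauchy-Riemann operators on hypercomplex subspaces}
\label{sec:CR}

Consider on $M\setminus\R$ the operators
\[
X=-\x\,\tb=r\partial_r-r\omega\partial_0,\qquad
Y=\x\,\vartheta=r\partial_r+r\omega\partial_0 .
\]
To a real polynomial $w$ in two commuting variables $\mu,\nu$ we associate a
differential operator $[w]$. It depends linearly on $w$ and is defined on monomials
by
\[
[\nu^i\mu^{2j}]=G^i(YX)^j,\qquad[\nu^i\mu^{2j+1}]=G^iX(YX)^j .
\]
For an integer $k\ge0$ let
\[
\pi_k(\mu,\nu)=\prod_{j=-k}^k\big(\mu+(-1)^{k-j}\nu+j\big),\qquad
P_k(\nu)=\prod_{j=-k}^k(\nu-j).
\]
Both polynomials are odd, and $\pi_k(0,\nu)=(-1)^kP_k(\nu)$.

\begin{theorem}\label{thm:formula}
Let $\OO\subseteq M\setminus\R$ be open and let $k\ge0$. Every $f:\OO\to A$ of
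class $C^{2k+1}$ satisfies
\[
\db\Delta^k\big(r^{k-h}f\big)=r^{-k-h-1}\,\omega\,[\pi_k]f .
\]
\end{theorem}

The proof is given in the Appendix. For $k=0$ we have $[\pi_0]=X+G$, and the
formula is equivalent to \eqref{eq:perotti}.

\begin{corollary}\label{cor:formula}
Let $\OO\subseteq M\setminus\R$ be open.
\begin{itemize}
\item[(a)] If $g\in C^\infty(\OO,A)$ and $\tb g=0$, then for every $k\ge0$ and
every real polynomial $p$,
\[
\db\Delta^k\big(r^{k-h}p(x)g\big)=(-1)^kr^{-k-h-1}p(x^c)\,\omega P_k(G)g .
\]
\item[(b)] If $m$ is odd, there is a differential operator $Q$ of order $m-1$ on
$M\setminus\R$ such that \eqref{eq:intro} holds for every $f\in C^m(\OO,A)$.
\end{itemize}
\end{corollary}

\begin{proof}
If a monomial is divisible by $\mu$, the associated operator has $X=-\x\tb$ as its
rightmost factor. Hence $[\pi_k]=R_k\tb+(-1)^kP_k(G)$ for a differential operator
$R_k$ of order $2k$. For (a), note that $\tb(p(x)g)=0$, and that
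$P_k(G)p(x)=p(x^c)P_k(G)$ because $P_k$ is odd. For (b), take $k=h$ and observe
that $P_h(G)=\Gamma(\Gamma-1)\cdots(\Gamma-m+1)$ and
$(-1)^hr^{-m}\omega=-\x^{-m}$.
\end{proof}

\section{Polyharmonicity and local slice-regularity}\label{sec:poly}

\subsection{Polyharmonic multiples on arbitrary open sets}

We want to describe the functions $f$ for which many of the products $pf=p(x)f(x)$,
with $p$ a real polynomial, are polyharmonic of a given order. Two lemmas are
needed.

\begin{lemma}\label{lem:leibniz}
Let $u$ be smooth on an open subset of $M\setminus\R$ and let $n\ge0$. There are
smooth functions $a_j,b_j$ such that, for every real polynomial $p$,
\[
\Delta_*^n(p(x)u)=2^np^{(n)}(x)\,\tb^{\,n}u+
\sum_{j<n}\big(p^{(j)}(x)a_j+p^{(j)}(x^c)b_j\big).
\]
The same statement holds with $x,\tb$ replaced by $x^c,\vartheta$.
\end{lemma}

\begin{proof}
We have $\tb p(x)=0$ and $\vartheta p(x)=2p'(x)$. Lemma \ref{lem:G} therefore gives
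\begin{align*}
\Delta_*(p(x)u)&=2p'(x)\tb u+p(x)(\vartheta\tb-r^{-2}G^2)u-p(x^c)r^{-2}Gu,\\
\Delta_*(p(x^c)u)&=2p'(x^c)\vartheta u+p(x^c)(\vartheta\tb-r^{-2}G^2)u-p(x)r^{-2}Gu .
\end{align*}
The claim follows by induction on $n$.
\end{proof}

\begin{lemma}\label{lem:wronski}
Let $n\ge1$ and let $p_0,\dots,p_{2n}$ be linearly independent real polynomials.
Let $W(z,w)$ be the determinant of the matrix with rows
\[
\big(p_i(z),\dots,p_i^{(n)}(z),\ p_i(w),\dots,p_i^{(n-1)}(w)\big),\qquad
i=0,\dots,2n .
\]
Then $W(z,\bar z)\ne0$ on a dense subset of $\C$.
\end{lemma}

\begin{proof}
The Wronskian of linearly independent polynomials is a non-zero polynomial. Choose
$z_0\in\R$ at which the Wronskian of $p_0,\dots,p_n$ does not vanish. Subtracting
combinations of these polynomials from $p_{n+1},\dots,p_{2n}$, we can make the
latter vanish at $z_0$ together with their first $n$ derivatives. This changes
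neither $W$ nor the linear independence. The matrix at $(z_0,w)$ is now block
triangular, so $W(z_0,w)$ is a non-zero multiple of the Wronskian of
$p_{n+1},\dots,p_{2n}$ at $w$. Thus $W\ne0$, and $W(z,\bar z)$ is a non-zero
polynomial in $\operatorname{Re}z$ and $\operatorname{Im}z$.
\end{proof}

\begin{theorem}\label{thm:structure}
Let $m\ge2$ and $k\ge0$, let $\OO\subseteq M\setminus\R$ be open and let
$f\in C^\infty(\OO,A)$. The following are equivalent.
\begin{itemize}
\item[(a)] $\Delta^{k+1}(pf)=0$ for $2k+3$ linearly independent real polynomials
$p$.
\item[(b)] $\db\Delta^k(pf)=0$ for every real polynomial $p$.
\item[(c)] $f=\sum_{l=0}^kr^{l-h}g_l$, where $g_l\in C^\infty(\OO,A)$, $\tb g_l=0$
and $P_l(G)g_l=0$.
\end{itemize}
\end{theorem}

\begin{proof}
Corollary \ref{cor:formula}(a) shows that (c) implies (b), since
$\db\Delta^k=\Delta^{k-l}\db\Delta^l$. Applying $\partial$, we see that (b) implies
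(a).

Assume (a) and put $u=r^hf$. We apply Lemma \ref{lem:leibniz} with $n=k+1$. At a
point $x=x_0+r\omega$, the hypothesis becomes a square homogeneous linear system
over $\C_\omega$ in the $2n+1$ vectors
\[
a_0,\dots,a_{n-1},\ 2^n\tb^{\,n}u,\ b_0,\dots,b_{n-1}.
\]
Its determinant is $W(x,x^c)$. By Lemma \ref{lem:wronski} these functions vanish on
a dense subset of $\OO$, hence everywhere. Therefore $\tb^{\,k+1}u=0$, and
$\Delta^{k+1}(pf)=0$ for \emph{every} $p$. Now \eqref{eq:LR}, applied to $pf$,
gives (b).

The operator $\tb$ commutes with $\omega$, and $\tb(r^lg)=lr^{l-1}\omega g$ when
$\tb g=0$. So $g_k:=\omega^{-k}\tb^{\,k}u/k!$ satisfies $\tb g_k=0$ and
$\tb^{\,k}(u-r^kg_k)=0$. Repeating this step we obtain $u=\sum_{l=0}^kr^lg_l$ with
$\tb g_l=0$.

It remains to prove that the functions $w_l:=(-1)^l\omega P_l(G)g_l$ vanish. Since
$P_l$ is odd, Lemma \ref{lem:G}(a) gives $\vartheta w_l=0$. By (b) and Corollary
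\ref{cor:formula}(a),
\begin{equation}\label{eq:triangular}
0=\db_*\Delta_*^k(pu)=\sum_{l=0}^k\Delta_*^{k-l}\big(p(x^c)\,r^{-l-1}w_l\big)
\end{equation}
for every $p$. Suppose that $l$ is the smallest index with $w_l\not\equiv0$. Choose
$y\in\OO$ with $w_l(y)\ne0$, and let $p(t)=(t^2-2y_0t+|y|^2)^{k-l}$. The
derivatives of $p$ of order less than $k-l$ vanish at $y$ and at $y^c$, while
$p^{(k-l)}(y^c)\ne0$. By Lemma \ref{lem:leibniz}, the value at $y$ of the sum in
\eqref{eq:triangular} is that of
\[
2^{k-l}p^{(k-l)}(y^c)\,\vartheta^{k-l}\big(r^{-l-1}w_l\big)
=2^{k-l}p^{(k-l)}(y^c)\,\frac{k!}{l!}\,r^{-k-1}\omega^{k-l}w_l .
\]
This is not zero, a contradiction.
\end{proof}

\subsection{The converse of the Fueter--Sce theorem}

On a whole sphere, the conditions $P_l(G)g_l=0$ are very restrictive. This gives
the following characterization. Its hypothesis holds for every domain that meets
$\R$ and for every axially symmetric domain.

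\begin{theorem}\label{thm:converse}
Let $m\ge3$ be odd and let $\OO\subseteq M$ be a domain that contains $S_y$ for
some $y$. For $f\in C^\infty(\OO,A)$ the following are equivalent.
\begin{itemize}
\item[(a)] $f$ is locally slice-regular.
\item[(b)] $\db\Delta^{(m-1)/2}f=0$ on $\OO$ and $\tb f=0$ on $\OO\setminus\R$.
\item[(c)] $\db\Delta^{(m-1)/2}(x^jf)=0$ for $j=0,\dots,m$.
\item[(d)] $\Delta^{(m+1)/2}(x^jf)=0$ for $j=0,\dots,m+1$.
\item[(e)] $\Delta^{(m+1)/2}(pf)=0$ for $m+2$ linearly independent real polynomials
$p$.
\end{itemize}
The equivalence of \textup{(a), (c)} and \textup{(d)} also holds for distributions.
\end{theorem}

\begin{proof}
A polyharmonic distribution is real analytic, so the last assertion follows from
the smooth case.

Formulas \eqref{eq:intro} and \eqref{eq:slice}, with continuity at real points,
show that (a) implies (b). If $\tb f=0$, Corollary \ref{cor:formula}(a) gives
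$\db\Delta^h(x^jf)=(x^c)^j\db\Delta^hf$ off $\R$, so (b) implies (c). Condition (d)
follows from (c) by applying $\partial$ when $j\le m$, and by \eqref{eq:LR} when
$j=m+1$. Clearly (d) implies (e). These four implications hold on every open set.

Assume (e). Since $S_y$ is compact, $\OO\setminus\R$ contains a non-empty axially
symmetric open set $U$. Theorem \ref{thm:structure} with $k=h$ gives
$f=\sum_{l\le h}r^{l-h}g_l$ on $U$. The roots of $P_l$ are simple. Hence, on each
sphere in $U$, the function $g_l$ is a sum of eigenfunctions of $G$ with
eigenvalues in $\{-l,\dots,l\}$. By Lemma \ref{lem:G}(c), $g_l=0$ for $l<h$, and
$f=g_h$ has the form $a+\omega b$ on each sphere, with $a,b$ constant. Define on
$\OO\setminus\R$
\[
F_1=f-\frac{\Gamma f}{m-1},\qquad F_2=-\frac{\omega\Gamma f}{m-1},
\qquad\text{so that}\quad f=F_1+\omega F_2 .
\]
We have shown that the equations
\begin{equation}\label{eq:system}
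\tb f=0,\qquad L_{ij}F_1=L_{ij}F_2=0\quad(1\le i<j\le m)
\end{equation}
hold on $U$.

Let $p$ be one of the polynomials in (e) and let $Z$ be its zero set in $M$. The
function $pf$ is real analytic, so $f$ is real analytic on
$\OO'=\OO\setminus(\R\cup Z)$. The set $\R\cup Z$ is a finite union of closed
submanifolds of codimension at least two. Thus $\OO'$ is connected and dense in
$\OO$. By analyticity and continuity, \eqref{eq:system} holds on $\OO\setminus\R$.

Consider a subset $\{x_0+r\omega:x_0+ir\in V,\ \omega\in V'\}$ of $\OO$, with $V$
open in the upper half-plane and $V'$ open and connected in $S$. There $F_1$ and
$F_2$ depend only on $x_0+ir$, and
\[
0=\tb f=(\partial_0F_1-\partial_rF_2)+\omega(\partial_0F_2+\partial_rF_1).
\]
Left multiplication by the difference of two distinct values of $\omega$ is
invertible, so both brackets vanish. Thus $F=F_1+iF_2$ is holomorphic on $V$, and
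it extends by reflection to a stem function on $V$ and its conjugate. This proves
(a) at non-real points.

If $B\subseteq\OO$ is a ball with real centre, the same argument with $V'=S$ shows
that $f$ is slice-regular on $B\setminus\R$. Its stem function is given by
\[
2F_1(\alpha+i\beta)=f(\alpha+\beta v_1)+f(\alpha-\beta v_1),\qquad
2F_2(\alpha+i\beta)=-v_1\big(f(\alpha+\beta v_1)-f(\alpha-\beta v_1)\big).
\]
These formulas extend $F$ smoothly, hence holomorphically, across $\beta=0$. So $f$
is slice-regular on $B$.
\end{proof}

\subsection{Sharpness}

The next proposition deals in turn with the number of equations, their order and
the domain.

\begin{proposition}\label{pro:sharp}
\leavevmode
\begin{itemize}
\item[(a)] Let $m$ be odd and $f=x_1v_1-x_2v_2$. Then $\Delta^{(m+1)/2}(x^jf)=0$ for
$j\le m$ and $\db\Delta^{(m-1)/2}(x^jf)=0$ for $j\le m-1$. However, $f$ is not
locally slice-regular on any non-empty open set.
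\item[(b)] Let $\OO$ be a domain containing some $S_y$, and let $k\ge0$. Suppose
that $m$ is even or that $k+1<(m+1)/2$. If $f\in C^\infty(\OO,A)$ and
$\Delta^{k+1}(pf)=0$ for $2k+3$ linearly independent real polynomials $p$, then
$f=0$.
\item[(c)] Let $m$ be odd and $\eta\in S$. On the complement in $M$ of the
half-plane $\{\alpha+\beta\eta:\beta\ge0\}$, the function
\[
g=(1-\langle\omega,\eta\rangle)^{-h}(\omega-\eta)
\]
satisfies conditions \textup{(b)--(e)} of Theorem \ref{thm:converse}, but it is not
locally slice-regular on any non-empty open set. In particular, the conclusion of
Theorem \ref{thm:converse} holds for a convex domain if and only if the domain
meets $\R$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) For $j<m$ the polynomial $x^jf$ has degree less than $m+1$, so it is
annihilated by $\Delta^{(m+1)/2}$. The polynomial $x^mf$ is homogeneous of degree
$m+1$. By Pizzetti's formula, $\Delta^{(m+1)/2}(x^mf)$ is a multiple of the mean of
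$x^mf$ over the unit sphere of $M$. Write $x^m=\alpha+\beta\x$, where
$\alpha,\beta$ are real functions of $(x_0,r)$. On each sphere $S_y$ the mean of
$f$ is $0$, and the mean of $\x f$ is $r^2(v_1^2-v_2^2)/m=0$. So
$\Delta^{(m+1)/2}(x^mf)=0$. The second family of equations follows from
\eqref{eq:LR}. Finally, $\tb f=r^{-1}\omega f$ is non-zero on a dense set.

(b) Let $U$ be as in the proof of Theorem \ref{thm:converse}. By Lemma
\ref{lem:G}(c), none of the integers $-k,\dots,k$ is an eigenvalue of $G$ on $S$.
Theorem \ref{thm:structure} then gives $f=0$ on $U$. The analytic function $pf$
therefore vanishes on $\OO$, and so does $f$.

(c) Put $t=\langle\omega,\eta\rangle$ and $\phi=(1-t)^{-h}$. We have
\[
\Gamma(\omega-\eta)=2h\omega,\qquad\sum_{i<j}v_iv_jL_{ij}t=\omega\eta+t,\qquad
(\omega\eta+t)(\omega-\eta)=(1-t)(\omega+\eta).
\]
Since $(1-t)\phi'=h\phi$, it follows that
$\Gamma g=2h\phi\,\omega-h\phi\,(\omega+\eta)=hg$, that is, $Gg=0$. Also $\tb g=0$,
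because $g$ depends only on $\omega$. By Corollary \ref{cor:formula}(a), $g$
satisfies condition (b) of Theorem \ref{thm:converse}, and hence (c)--(e). As $g$
has no zeros, the last equation in \eqref{eq:slice} fails at every point. A convex
domain disjoint from $\R$ lies in a half-space $\{\langle\x,\eta\rangle<0\}$, which
gives the last assertion.
\end{proof}

\section{Hypercomplex subspaces of arbitrary dimension}\label{sec:all}

In this section $m\ge2$ has either parity. The Fourier transform is taken with the
kernel $e^{-i\langle x,\xi\rangle}$ and has values in $A\otimes\C$. We regard the
variable $\xi$ as an element of $M$. The classical formula for homogeneous kernels
\cite[Ch.~IV, Theorem 4.1]{SW} states that the transform of $x_j|x|^{-2}$ is
$-i\kappa\,\xi_j|\xi|^{-m-1}$, with a constant $\kappa>0$. Hence
\begin{equation}\label{eq:FT}
\widehat{x^{-1}a}=-i\kappa\,|\xi|^{-m-1}\xi^ca\qquad(a\in A).
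\end{equation}

\subsection{Equations with constant coefficients}

\begin{proposition}\label{pro:ideal}
Let $\mathcal P$ be a differential operator on $M$ with constant coefficients in
$\operatorname{End}_\R(A)$. Suppose that $\mathcal P(x^ja)=0$ for all $j\ge0$ and
$a\in A$. If $m$ is odd, then $\mathcal P=\mathcal Q\,\db\Delta^{(m-1)/2}$ for an
operator $\mathcal Q$ with constant coefficients. If $m$ is even, then
$\mathcal P=0$.
\end{proposition}

\begin{proof}
The functions $x^ja$ are the homogeneous parts of the Taylor series of
$(1-x)^{-1}a$ at $0$. So the real analytic function $\mathcal P((1-x)^{-1}a)$
vanishes on $M\setminus\{1\}$. After a translation, the distribution
$\mathcal P(x^{-1}a)$ is supported at $0$. It depends linearly on $a$, so it equals
$\kappa\,\mathcal Q_0(a\delta)$ for some constant coefficient operator
$\mathcal Q_0$. By \eqref{eq:FT}, the symbols satisfy
\[
\mathcal P(\xi)=|\xi|^{m-1}\mathcal Q_0(\xi)\,i\xi .
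\]
For odd $m$ this says $\mathcal P=(-1)^h\mathcal Q_0\db\Delta^h$. For even $m$, the
function $|\xi|^{m-1}$ is not rational, so both sides vanish.
\end{proof}

\subsection{The fractional Laplacian and bounded functions}

For even $m$, in \cite[Theorem 27]{P} the half-Laplacian of $g$ is said to vanish
when $g$ has a harmonic extension in one more variable $s$, with zero normal
derivative. Every polynomial $g$ has such an extension, namely
$\sum_j(-1)^js^{2j}\Delta^jg/(2j)!$. No converse is possible for that notion.
Following Qian \cite{Qian}, we define $(-\Delta)^h$ by the Fourier multiplier
$|\xi|^{m-1}$.

For a real Schwartz function $\varphi$ let
$T_j\varphi=\partial_j(-\Delta)^h\varphi$, $j=0,\dots,m$. The multiplier of $T_j$
is homogeneous of degree $m$ and smooth away from $0$. Hence
\begin{equation}\label{eq:decay}
|T_j\varphi(x)|\le C\|\varphi\|\,(1+|x|)^{-2m-1}
\end{equation}
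for a suitable Schwartz seminorm $\|\cdot\|$. Let $L^1_w$ be the space of
$A$-valued functions that are integrable against $(1+|x|)^{-2m-1}$. For
$u\in L^1_w$, the operator $\LL=\db(-\Delta)^h$ is defined by
\[
\langle\LL u,\varphi\rangle=-\sum_{j=0}^mv_j\int_Mu\,T_j\varphi\,dx .
\]
It annihilates constants. Its symbol is $i|\xi|^{m-1}\xi$, so \eqref{eq:FT} and
Parseval's formula give
\begin{equation}\label{eq:fund}
\LL(x^{-1}a)=\kappa\,a\,\delta .
\end{equation}
(To apply Parseval's formula, multiply $T_j\varphi$ by $e^{-\epsilon|x|^2}$ and let
$\epsilon\to0$.)

For $\tau\in L^\infty(\R,A)$ define
\[
\mathcal C\tau(x)=\frac1\pi\int_\R K(t,x)\tau(t)\,dt,\qquad
K(t,x)=(t-x)^{-1}-\frac t{1+t^2}=\frac{(1+tx)(t-x)^{-1}}{1+t^2}.
\]
This function is slice-regular on $M\setminus\operatorname{supp}\tau$. On the upper
half-plane, the component $F_2$ of its stem function is the Poisson integral of
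$\tau$.

\begin{lemma}\label{lem:cauchy}
The function $\mathcal C\tau$ belongs to $L^1_w$, and it is $O(\log|x|)$ as
$x\to\infty$ in the cone $|x_0|\le r$. Moreover,
\begin{equation}\label{eq:LC}
\langle\LL\,\mathcal C\tau,\varphi\rangle=
-\frac\kappa\pi\int_\R\varphi(t)\tau(t)\,dt .
\end{equation}
\end{lemma}

\begin{proof}
From $1+tx=1+x^2+x(t-x)$ we get $|K(t,x)|\le2(1+|x|^2)\,r^{-1}(1+t^2)^{-1}$. Since
$m\ge2$, the function $(1+|x|)^{1-2m}r^{-1}$ is integrable on $M$. So
$\mathcal C\tau\in L^1_w$, and \eqref{eq:LC} follows from \eqref{eq:fund} by
Fubini's theorem. In the cone, $|t-x|\ge c(|t|+|x|)$ with $c>0$. For $|x|\ge2$ this
gives $|K(t,x)|\le C(1+\min(|t|,|x|))/(1+t^2)$, whose integral in $t$ is
$O(\log|x|)$.
\end{proof}

\begin{theorem}\label{thm:bounded}
Let $m\ge2$, let $E\subseteq\R$ be closed and let $f\in L^\infty(M,A)$. Then
$\db(-\Delta)^{(m-1)/2}f=0$ on $M\setminus E$ if and only if $f$ coincides almost
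everywhere with a slice-regular function on $M\setminus E$.
\end{theorem}

\begin{proof}
Let $f$ be slice-regular on $M\setminus E$, with stem function $F_1+iF_2$. Then
$F_2$ is bounded and harmonic on the upper half-plane, so it is the Poisson
integral of some $\tau\in L^\infty(\R,A)$. Since $F_2$ is continuous and zero at
the points of $\R\setminus E$, the support of $\tau$ lies in $E$. On the upper
half-plane, the stem function of $f-\mathcal C\tau$ has zero second component, so
it is constant. By \eqref{eq:LC}, $\LL f=\LL\,\mathcal C\tau$ is supported in $E$.

Conversely, suppose that $\LL f$ is supported in $E$. We first bound this
distribution by a scaling and covering argument in the style of Harvey and Polking
\cite{HP}. The operators $T_j$ have order $m$ and $\dim M=m+1$. So, by
\eqref{eq:decay} and a dilation, there are $C$ and $n_0$ such that
\[
|\langle\LL f,\psi\rangle|\le
C\epsilon\sum_{|\alpha|\le n_0}\epsilon^{|\alpha|}\sup|\partial^\alpha\psi|
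\]
for every test function $\psi$ supported in a ball of radius $2\epsilon$. Choose a
smooth $\chi$, supported in $\{|x|<2\}$, with $\sum_{n\in\mathbb Z}\chi(x-n)=1$ in
a neighbourhood of $\R$. For $\varphi\in C_c^\infty(M)$,
\[
\langle\LL f,\varphi\rangle=
\sum_{n\in\mathbb Z}\big\langle\LL f,\chi(\epsilon^{-1}x-n)\varphi\big\rangle .
\]
There are $O(\epsilon^{-1})$ non-zero terms. The $n$-th one is bounded by
$C'\epsilon|\varphi(n\epsilon)|+C_\varphi\epsilon^2$, where $C'$ does not depend on
$\varphi$. Letting $\epsilon\to0$ we obtain
\[
|\langle\LL f,\varphi\rangle|\le C'\int_\R|\varphi(t)|\,dt .
\]
Therefore $\LL f$ is given by the right-hand side of \eqref{eq:LC}, for some
$\tau\in L^\infty(\R,A)$ supported in $E$.

The function $u=f-\mathcal C\tau\in L^1_w$ satisfies $\LL u=0$ on $M$. Applying
$\partial$, we get $\int u\,\Delta(-\Delta)^h\varphi\,dx=0$ for all test functions
$\varphi$, and by \eqref{eq:decay} for all Schwartz functions. Every Schwartz
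function whose Fourier transform vanishes near $0$ has the form
$\Delta(-\Delta)^h\varphi$. So $\widehat u$ is supported at $0$, and $u$ is a
polynomial. By Lemma \ref{lem:cauchy} it has at most logarithmic growth in an open
cone, hence it is constant. Thus $f=\mathcal C\tau+u$ is slice-regular on
$M\setminus E$.
\end{proof}

\begin{remark}
Some growth condition is necessary in Theorem \ref{thm:bounded}. The function $x^c$
belongs to $L^1_w$ and is annihilated by $\LL$, but it is not slice-regular.
\end{remark}

\subsection{Examples: quaternions, octonions, reduced quaternions}

\subsubsection*{Quaternions}
For $M=\hh$ we have $m=3$, $G=\Gamma-1$ and
$\pi_1=(\mu-\nu)((\mu+\nu)^2-1)$. Theorem \ref{thm:formula} becomes
\[
\x^3\,\db\Delta f=(XY+GY-G^2-1)Xf-\Gamma(\Gamma-1)(\Gamma-2)f .
\]
On a domain that meets $\R$, a function $f$ is locally slice-regular if and only if
$f,xf,x^2f,x^3f,x^4f$ are biharmonic. For $f=x_1i-x_2j$, the first four of these
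functions are biharmonic and the fifth is not.

\subsubsection*{Octonions}
For $M=\oo$, and likewise for the paravectors of $\R_{0,7}$, we have $m=7$. On an
axially symmetric domain, $f$ is slice-regular if and only if $\Delta^4(x^jf)=0$
for $j=0,\dots,8$.

\subsubsection*{Reduced quaternions}
Let $M=\operatorname{span}(1,i,j)\subset\hh$, so that $m=2$. No non-zero constant
coefficient differential operator annihilates all slice-regular polynomials. A
bounded function $f:M\to\hh$ is slice-regular on $M\setminus\R$, up to a null set,
if and only if $(-\Delta)^{1/2}f$ is monogenic there.

\section*{Appendix: proof of Theorem \ref{thm:formula}}

We must prove the operator identity
\begin{equation}\label{eq:goal}
\db_*\Delta_*^k\,r^k=r^{-k-1}\omega\,[\pi_k].
\end{equation}
By Lemma \ref{lem:G}(b),
\begin{equation}\label{eq:XY}
\db_*=r^{-1}\omega(X+G),\qquad\partial_*=-r^{-1}\omega(Y+G).
\end{equation}
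Let $N=r^2(\partial_0^2+\partial_r^2)$. The operators $X,Y,N$ commute with
$\omega$, and $N$ commutes with $G$. Lemma \ref{lem:G}(a) and a direct computation
give
\begin{gather*}
GX=YG,\qquad GY=XG,\qquad Xr^s=r^s(X+s),\qquad Yr^s=r^s(Y+s),\\
N=YX-X=XY-Y .
\end{gather*}

We claim that, for every polynomial $w(\mu,\nu)$,
\begin{equation}\label{eq:rules}
G[w]=[\nu w],\qquad N[w]=[\mu(\mu-1)w],\qquad
Y[w]=[\mu w]\ \text{ if $w$ is odd}.
\end{equation}
The first rule is part of the definition. For the second it suffices to take
$w=\mu^n$, because $N$ commutes with $G$. We have
\begin{align*}
N[\mu^{2j}]&=(YX-X)(YX)^j=[\mu^{2j+2}-\mu^{2j+1}],\\
N[\mu^{2j+1}]&=(XY-Y)X(YX)^j=[\mu^{2j+3}-\mu^{2j+2}].
\end{align*}
For the third rule there are two kinds of odd monomials:
\[
YG^{2i}X(YX)^j=G^{2i}(YX)^{j+1},\qquad YG^{2i+1}(YX)^j=G^{2i+1}X(YX)^j .
\]
This proves \eqref{eq:rules}.

For $k=0$, identity \eqref{eq:goal} is the first formula in \eqref{eq:XY}. Assume
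it for some $k$ and apply $\partial_*$. Since $\pi_k$ is odd, \eqref{eq:XY} and
\eqref{eq:rules} give
\begin{align*}
\Delta_*^{k+1}r^k&=-r^{-k-2}\omega(Y+G-k-1)\,\omega[\pi_k]\\
&=r^{-k-2}(Y-G-k-1)[\pi_k]=r^{-k-2}[\sigma_k],
\end{align*}
where
\[
\sigma_k=(\mu-\nu-k-1)\pi_k=\prod_{i=0}^k(\mu+\nu+k-2i)(\mu-\nu+k-2i-1).
\]
The substitution $\mu\mapsto1-\mu$ interchanges, up to sign, the first factor of
index $i$ and the second factor of index $k-i$. The number of factors is even, so
$\sigma_k$ is invariant. Hence $\sigma_k=s_k(\mu(\mu-1),\nu)$ for some polynomial
$s_k$, and \eqref{eq:rules} gives $[\sigma_k]=s_k(N,G)$.

Finally, $\db_*$ commutes with $\Delta_*$, and
$\db_*r^{k+1}=r^k\omega\,[\mu+\nu+k+1]$. Therefore
\begin{align*}
\db_*\Delta_*^{k+1}r^{k+1}&=r^{-k-2}s_k(N,G)\,\omega\,[\mu+\nu+k+1]\\
&=r^{-k-2}\omega\,s_k(N,-G)[\mu+\nu+k+1]\\
&=r^{-k-2}\omega\,\big[\sigma_k(\mu,-\nu)(\mu+\nu+k+1)\big].
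\end{align*}
The last polynomial is the product of the factors $\mu+\nu+j$ for
$j=k+1,k-1,\dots,-k-1$ and of the factors $\mu-\nu+j$ for $j=k,k-2,\dots,-k$. It is
therefore $\pi_{k+1}$, and the induction is complete. \qed

\end{document}
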